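\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\dist{\operatorname{dist}}
\def\re{\operatorname{Re}}
\def\ee{\varepsilon}
\def\W{\overline{W}}
\def\qed{\hfill$\Box$\vspace{.1in}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definitions}[section]

\begin{document}

\title{Derivatives of meromorphic functions of finite lower order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Langley treats meromorphic functions $f$ of finite lower order for which $f''/f'$ has finitely many zeros. It is shown that his restriction on the multiplicities of the poles can be deleted, and that the zeros $\zeta$ of $f'$ may have multiplicity $O(|\zeta|)$ instead of $O(1)$. This rate is best possible. MSC: 30D35.
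\end{abstract}

\section{Introduction}\label{intro}

This paper concerns the role of multiplicities in the following result of Langley.

\begin{thm}[\cite{La14}]\label{thmA}
Let $f$ be meromorphic of finite lower order in $\C$, let $k \geq 2$, and suppose that:\\
(i) the multiplicities of the zeros of $f^{(k-1)}$ are bounded;\\
(ii) with finitely many exceptions, $f^{(k)}(\zeta)=0$ implies $f^{(k-1)}(\zeta)=0$;\\
(iii) for some $M>0$, each pole $\zeta$ of $f$ has multiplicity at most $M+|\zeta|^M$;\\
(iv) for each $\ee>0$, only finitely many zeros $\zeta$ of $f^{(k)}$ have $\ee<|f^{(k-2)}(\zeta)/\zeta|<1/\ee$.\\
Then $f^{(k)}=Re^P$, where $R$ is rational and $P$ is a polynomial.
\end{thm}

The case in which $f^{(k)}$ has finitely many zeros was proved earlier in \cite{La09}, also subject to (iii). These results are related to Gol'dberg's conjecture, proved by Yamanoi \cite{Ya}, but the error term in Yamanoi's inequality is too large to show that a set of poles is finite. Condition (ii) appears again in \cite{La18}, under a weaker growth assumption, but with the extra requirement that $f'/f$ has finitely many zeros.

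Neither (iv) nor the growth assumption can be omitted from Theorem \ref{thmA}: this is shown in \cite{La14} by means of $z-\tan z$ and an example from \cite{La01}. That leaves (i) and (iii), both of which are needed for Langley's method. The closing remark of \cite{La14} suggests that (iii) might be superfluous. The main result below confirms this, and weakens (i) as well. Here and subsequently $m_\zeta$ denotes the multiplicity of a zero $\zeta$ of $f^{(k-1)}$.

\begin{thm}\label{thm1}
Let $f$ be meromorphic of finite lower order in $\C$ and let $k\geq 2$. Suppose that (ii) and (iv) hold, and that the zeros $\zeta$ of $f^{(k-1)}$ satisfy
\begin{equation}\label{mult}
m_\zeta=O(|\zeta|)\quad\hbox{as }\zeta\to\infty .
\end{equation}
Then $f^{(k)}=Re^P$, where $R$ is rational and $P$ is a polynomial.
\end{thm}

\begin{cor}\label{cor1}
If $f$ is meromorphic of finite lower order in $\C$, and $f^{(k)}$ has finitely many zeros for some $k\geq2$, then $f$ has finite order and finitely many poles.
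\end{cor}

No faster rate can be allowed in (\ref{mult}), even for entire functions of finite order.

\begin{thm}\label{thm2}
Let $k\geq2$ and let $\Phi(r)\to+\infty$ as $r\to+\infty$. Then there is an entire function $f$ of order $1$ such that $f^{(k)}$ has infinitely many zeros $\zeta$, each of them is a zero of $f^{(k-1)}$ with $m_\zeta\leq|\zeta|\Phi(|\zeta|)$, and $f^{(k-2)}(\zeta)/\zeta\to0$ as $\zeta\to\infty$.
\end{thm}

Theorem \ref{thmA} is deduced in \cite{La14} from a result in which (iv) is replaced by a condition involving the asymptotic values of $f'$. Hypothesis (iii) can be removed from that result too.

\begin{thm}\label{thm3}
Let $f$ be meromorphic of finite lower order in $\C$, and let (ii) hold with $k=2$. Suppose that there are $K,\kappa>0$ such that all but finitely many zeros $\zeta$ of $f''$ satisfy at least one of the following:\\
(a) $m_\zeta\leq K$, and $|f(\zeta)-b\zeta|\geq\kappa|\zeta|$ for each finite asymptotic value $b\neq0$ of $f'$;\\
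(b) $|f(\zeta)|\leq K$.\\
Then $f''=Re^P$, where $R$ is rational and $P$ is a polynomial.
\end{thm}

The proofs retain an idea from \cite{La14}: integrating $f'$ between two singularities of $(f')^{-1}$ gives a lower bound for the size of a disc on which $f'$ is univalent. This will be combined with potential theory for the metric $|f''(z)\,dz|/\rho(z)$, where $\rho(z)$ is the radius of convergence of the local inverse of $f'$. The radius $\rho$ is classical. It occurs in Ahlfors' proof of Bloch's theorem \cite{Ah}, and it underlies the Kobayashi--Nevanlinna net used in the type problem \cite{BPM,Nev}. Its advantage here is that the curvature of the metric counts each zero and pole of $f''$ just once, whatever its multiplicity.

\section{Lemmas needed for Theorems \ref{thm1} and \ref{thm3}}\label{lemmas}

Write $B(a,r)$ for the open disc with centre $a$ and radius $r$. The first lemma combines the Denjoy--Carleman--Ahlfors theorem with a theorem of Bergweiler and Eremenko, as extended by Hinchliffe. It is stated in this form in \cite[Theorem 1.2]{La18}.

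\begin{lem}[\cite{BE,Hi}]\label{lemBE}
If a transcendental meromorphic function in $\C$ has finite lower order and finitely many critical values, then its inverse has finitely many transcendental singularities, all of them logarithmic.
\end{lem}

Next, let $H$ be transcendental and meromorphic in $\C$, with no critical or asymptotic values in $0<|w|<1$, and let $D$ be a component of $\{|H|<1\}$. By \cite[p.287]{Nev}, either $\log 1/H$ maps $D$ conformally onto the right half plane, or $H^{1/m}$ maps $D$ conformally onto $B(0,1)$ for some $m\in\N$. In the first case $D$ will be called a \emph{tract}. In the second, $D$ contains one zero $\zeta$ of $H$, of multiplicity $m$. Call $u=\log 1/|H|$ the \emph{depth} in $D$, and call the curves in $D$ on which $\arg H$ is constant \emph{rays}. On a ray, $|du|=|\nabla u|\,|dz|$.

\begin{lem}\label{lemK}
At points $z\in D$ with $H(z)\neq0$,
\begin{equation}\label{K1}
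u(z)\leq 2|\nabla u(z)|\dist(z,\partial D).
\end{equation}
If $D$ is not a tract, $z_0\notin D$ and $u(z)=m$, then
\begin{equation}\label{K2}
e^{-2}|z-z_0|\leq|\zeta-z_0|\leq e^2|z-z_0| .
\end{equation}
\end{lem}
\textit{Proof.} For a tract, (\ref{K1}) is Koebe's quarter theorem for a half plane. Otherwise let $z=\psi(s)$ be the inverse of $s=H^{1/m}$. The same theorem gives
$$
\dist(z,\partial D)\geq\frac{(1-|s|^2)|\psi'(s)|}4=\frac{m\sinh(u/m)}{2|\nabla u|},
$$
which implies (\ref{K1}). It also gives $|\psi'/(\psi-z_0)|\leq4/(1-|s|^2)$, and integration from $0$ to $|s|=1/e$ yields (\ref{K2}).
\qed

\section{Singular values and a conformal metric}\label{metric}

Differentiation preserves finiteness of the lower order, so it is enough to prove Theorem \ref{thm1} for $k=2$. Rational functions need no discussion. Until the end of Section \ref{completion}, therefore, $f$ is transcendental of finite lower order, (ii) holds with $k=2$, and $F=f'$. The letters $C$ and $c$ denote positive constants, which may change from line to line. They may depend on $f$, but not on the points, curves or radii under consideration.

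Let $\Sigma$ consist of $0$ and the finite critical and asymptotic values of $F$. This set is finite by Lemma \ref{lemBE}. A translation of $z$ affects the hypotheses only through their constants, so assume that $F(0)\in\C\setminus\Sigma$. Consider the points of $\Sigma$, the segments joining them, the midpoints of these segments, and $F(0)$. Fix $\ee\in(0,1)$ so that $6\ee$ is less than every non-zero distance between two of these objects.

A \emph{cap} over $a\in\Sigma$ is a component of $\{|F-a|<\ee\}$ on which $F$ is not univalent. Section \ref{lemmas} applies to it, with $H=(F-a)/\ee$. The caps are disjoint and omit the origin. Only finitely many are tracts, and by (ii) only finitely many lie over non-zero values.

Let $Z$ be the set of zeros and poles of $F'$, and let $\nu$ be the measure with unit mass at each point of $Z$. For $z\notin Z$ let $\phi_z$ be the branch of $F^{-1}$ which sends $F(z)$ to $z$, and let $B(F(z),\rho(z))$ be its disc of convergence. The singular points of $\phi_z$ on the boundary of this disc form a non-empty subset $\Sigma(z)$ of $\Sigma$. Observe that
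\begin{equation}\label{rho}
\rho=|F-a|=\ee e^{-u}\ \hbox{ in a cap over $a$},\qquad \rho\geq\ee\ \hbox{ outside the caps}.
\end{equation}
Indeed, $\rho\geq\dist(F,\Sigma)$, a cap over $a$ contains no simple $a$-point, and a branch of $F^{-1}$ which is analytic on $B(a,\ee)$ extends to $B(a,3\ee)$. Set
$$
\delta=\rho/|F'|,\qquad ds=|dz|/\delta=|dF|/\rho ,
$$
with $\delta=0$ on $Z$.

\begin{lem}\label{lemdelta}
The function $\delta$ is Lipschitz on $\C$ with constant $5$, and
\begin{equation}\label{riesz}
\Delta\log(1/\delta)=2\pi(\mu-\nu)
\end{equation}
in the sense of distributions. Here $\mu$ is a locally finite positive measure carried by the arcs on which $\Sigma(z)$ has exactly two elements $a,b$. On such an arc $|F-a|=|F-b|=\rho$ and
\begin{equation}\label{density}
d\mu=\frac{|a-b|}{2\pi\rho^2}\,|dF| .
\end{equation}
\end{lem}
\textit{Proof.} The branch $\phi_z$ extends to a slightly larger disc, slit radially outwards from the points of $\Sigma(z)$. Hence
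\begin{equation}\label{local}
\rho(z')=\min\{|F(z')-a|:a\in\Sigma(z)\}\quad\hbox{for $z'$ near $z$.}
\end{equation}
Thus $|\nabla\rho|\leq|F'|$. Bieberbach's inequality for $\phi_z$ gives $|F''/F'|\leq4/\delta$, and so $|\nabla\delta|\leq5$ almost everywhere. By (\ref{local}), the function $-\log\rho$ is subharmonic off $Z$, and (\ref{density}) is the jump of its normal derivative divided by $2\pi$. Points where $\Sigma(z)$ has more than two elements are isolated and carry no mass.

Finally, if $F$ takes its value at $\zeta\in Z$ with multiplicity $m$, then $\delta(z)\sim|z-\zeta|/m$ as $z\to\zeta$. So $\delta$ is continuous at $\zeta$, and $\log(|z-\zeta|/\delta)$ extends to be bounded and subharmonic near $\zeta$.
\qed

Put $W(z)=\log(|z|/\delta(z))$, and let $\W(x)$ be the mean of $W$ on $|z|=e^x$. Write $\mu(x)$ and $\nu(x)$ for the measures of the disc $|z|\leq e^x$. Lemma \ref{lemdelta} and Jensen's formula give
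\begin{equation}\label{jensen}
W(z)\geq-C\quad(|z|\geq1),\qquad \W(x)=\W(0)+\int_0^xp(y)\,dy,
\end{equation}
where $p(x)=1+\mu(x)-\nu(x)$.

\begin{defn}\label{def1}
A \emph{link} is a curve $L\subseteq\C\setminus Z$ which $F$ maps homeomorphically onto an open segment $(a,b)$, with $a,b\in\Sigma$, and both of whose ends lie in caps. Let $z_L$ be the point of $L$ where $F=(a+b)/2$, and let $\delta_L=\delta(z_L)$. Let $V_L$ be the set of $z\notin Z$ such that $a,b\in\Sigma(z)$ and $\phi_z((a,b))=L$. Finally, put $\ell(z)=1+|\log\rho(z)|$.
\end{defn}

By the choice of $\ee$, a link meets the caps only in its two ends, which are rays. A bounded set contains $z_L$ for only finitely many $L$, and a cap which is not a tract contains only finitely many ends. Since $a$ and $b$ are not both $0$, \emph{all but finitely many links have an end in a tract}, and so are unbounded.

\begin{lem}\label{lemlinks}
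(a) The measure $\mu$ is carried by the union of the $V_L$, and
$$\mu(\{z\in V_L:\ell(z)\geq t\})\leq Ce^{-t}\quad\hbox{for }t\geq0.$$
(b) If $z,z'$ lie on distinct links with the same image, then $|z-z'|\geq\delta(z)/4$.\\
(c) At most $C(1+r/t)^2$ links have $\delta_L\geq t$ and $z_L$ in a given disc of radius $r$.
\end{lem}
\textit{Proof.} If $a,b\in\Sigma(z)$ are distinct then $\phi_z((a,b))$ is a link. A point $z\in V_L$ is obtained by continuing $F^{-1}$ from $z_L$ along the segment $[F(z_L),F(z)]$. Hence $F$ maps $V_L$ injectively into the perpendicular bisector of $[a,b]$, and (a) follows from (\ref{density}).

If $|z-z'|<\delta(z)/4$ then $z'$ lies in the image of $\phi_z$, by the quarter theorem. The lift of $[F(z),F(z')]$ which starts at $z$ then ends at $z'$, so that the two links coincide. This proves (b), and (c) follows by comparing areas.
\qed

\begin{lem}\label{lemdist}
Let $z_0$ be either $0$ or $z_{L'}$ for some link $L'$. Then, for every link $L$ and $z\in L\cup V_L$,
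$$
\frac1{C\ell(z)^2}\leq\frac{|z-z_0|+\delta(z_0)}{|z_L-z_0|+\delta(z_0)}\leq C\ell(z)^2 .
$$
\end{lem}
\textit{Proof.} Put $w=F(z_L)$, and let $\gamma$ be the lift of $[w,F(z)]$ which joins $z_L$ to $z$. If $z\in V_L$ then $\gamma$ meets no cap. For suppose that it meets a cap over $a'$, at a point with image $w'$. Then $a'$ lies outside $B(F(z),\rho(z))$, a disc which contains $w$ and $B(w',|w'-w|)$. This gives $0<|a'-w|<2\ee$, contrary to the choice of $\ee$.

Fix $R$ larger than the diameter of $\Sigma\cup\{F(0)\}$. In all cases $\gamma$ consists of an arc of $s$-length at most $C$, possibly followed by part of a ray in a domain $D$, along which the depth increases from $1$ to at most $C\ell(z)$. Here $D$ is either a cap or a component of $\{|F-w|>R\}$, the latter with $H=R/(F-w)$. In both cases $z_0\notin D$.

Let $v(\xi)=\log(|\xi-z_0|+\delta(z_0))$. On the first arc $|dv|\leq5\,ds$, by Lemma \ref{lemdelta}. On the second, $|dv|\leq2\,du/u$ by (\ref{K1}). Integration completes the proof.
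\qed

The next lemma is where the existence of the primitive $f$ is used.

\begin{lem}\label{lemcentre}
There is a constant $C_0$ such that each link $L$ has a \emph{centre} $c_L\in\C$, depending only on the two caps which $L$ joins, with
\begin{equation}\label{centre}
|z_L-c_L|\leq C_0\delta_L .
\end{equation}
If $L$ joins the cap of a multiple zero $\zeta$ of $F$ to a tract over $b$, then $b\neq0$ and
\begin{equation}\label{centre2}
|bc_L-f(\zeta)|\leq C .
\end{equation}
The centres of all other links form a finite set.
\end{lem}
\textit{Proof.} Let $g=zF-f$, so that $dg=z\,dF$. In a cap $D$, the function $g$ has a finite limit $g(D)$ as $u\to\infty$ along a ray, the same for all rays. This is clear unless $D$ is a tract. In a tract $F=a+\ee e^{-t}$ and $z=\psi(t)$, with $\psi$ univalent on $\re t>0$. By Koebe's distortion theorem $\psi$ has polynomial growth on $\re t\geq1$, and the assertion follows from $dg=-\ee\psi(t)e^{-t}dt$.

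If $L$ runs from $D$ over $a$ to $D'$ over $b$, set
$$
c_L=\frac{g(D')-g(D)}{b-a}=\frac1{b-a}\int_Lz\,dF .
$$
Lemma \ref{lemdist} gives $|z-z_L|\leq C\ell(z)^2\delta_L$ on $L$, while $\int_L\ell^2|dF|\leq C$ by (\ref{rho}). This proves (\ref{centre}). If $D$ contains a zero $\zeta$ of $F$ then $g(D)=-f(\zeta)$, which gives (\ref{centre2}). All but finitely many of the other links join two tracts.
\qed

\section{The number of links, and proof of Theorem \ref{thm3}}\label{count}

\begin{lem}\label{lemfinite}
If there are finitely many links then $f''=Re^P$, with $R$ rational and $P$ a polynomial.
\end{lem}
\textit{Proof.} Lemma \ref{lemlinks} gives $\mu(\C)<\infty$. Since $\W$ is bounded below, (\ref{jensen}) forces $\nu(\C)\leq1+\mu(\C)$. Thus $f''$ has finitely many zeros and poles, and it has finite lower order.
\qed

\begin{lem}\label{lemcount}
Let $Y\subseteq\C$ have no finite limit point, and let $A\geq1$. Suppose that for each link $L$ there is $y_L\in Y$ with $|z_L-y_L|\leq A\delta_L$. Then, for $r\geq1$,
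$$
\#\{L:|z_L|\leq r\}\leq C\,\#(Y\cap B(0,Cr)),
$$
where $C$ depends only on $f$ and $A$.
\end{lem}
\textit{Proof.} Call $L$ \emph{isolated} if no $y\in Y$ satisfies $\delta_L/40\leq|y-y_L|\leq6A\delta_L$. If $|z_L|\leq r$ then $\delta_L\leq Cr$, so that $y_L$ and any such $y$ lie in $Y_r=Y\cap B(0,Cr)$.

Consider first the links with $|z_L|\leq r$ which are not isolated. Enumerate $Y_r$ as $y_1,y_2,\ldots$, choosing $y_j$ at each step to maximise $t_j=\dist(y_j,\{y_1,\ldots,y_{j-1}\})$, with $t_1=\infty$. Then $t_j$ is non-increasing, and for $t>0$ each point of $Y_r$ lies within $t$ of some $y_j$ with $t_j\geq t$. Apply this to $y_L$ and $y$, with $t=\delta_L/160$. Two distinct points result, and the later of them, $y_j$, satisfies
$$
\delta_L/160\leq t_j\leq7A\delta_L,\qquad|z_L-y_j|\leq8A\delta_L .
$$
By Lemma \ref{lemlinks}(c), each $j$ arises from at most $C$ links, as required.

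Now let $L$ be isolated, and put
$$
\Omega=\{\delta_L/20<|z-y_L|<5A\delta_L\},\qquad\Omega'=\{\delta_L/16<|z-y_L|<4A\delta_L\}.
$$
Suppose that $z\in\Omega\cap V_{L'}$ and $\ell(z)\leq t$. Lemma \ref{lemdist}, with $z_0=z_{L'}$ and then $z_0=z_L$, gives
$$
\delta_L/40\leq|z-y_{L'}|\leq Ct^2\delta_{L'},\qquad|z_{L'}-z_L|\leq Ct^2\delta_L .
$$
At most $Ct^8$ links $L'$ satisfy these inequalities. Hence Lemma \ref{lemlinks}(a) yields
\begin{equation}\label{muOmega}
\mu(\Omega)\leq C\sum_{t=1}^\infty t^8e^{-t}\leq C .
\end{equation}

Let $G$ be the Green function of $\Omega$, an annulus whose shape depends only on $A$. By Lemma \ref{lemdelta}, the function
$$
v(z)=\log\frac{C\delta_L}{\delta(z)}+\int_\Omega G(z,w)\,d\mu(w)
$$
is positive and superharmonic on $\Omega$. Its Riesz decomposition is $v=h+\sum G(\cdot,\zeta)$, with $h\geq0$ harmonic and the sum taken over $\zeta\in Z\cap\Omega$. Choose $z^*$ with $|z^*-z_L|=\delta_L/10\leq|z^*-y_L|$. On $B(z^*,\delta_L/40)$ we have $\delta\geq3\delta_L/8$. Averaging over this disc and using (\ref{muOmega}) gives a point $z'$ in it with $v(z')\leq C$.

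Since $G(z',\zeta)\geq c$ for $\zeta\in\Omega'$, at most $C$ points of $Z$ lie in $\Omega'$. Choose a circle $\Gamma$, with centre $y_L$ and radius between $2A\delta_L$ and $3A\delta_L$, at distance at least $c\delta_L$ from these points. Their contribution to $v$ is at most $C$ on $\Gamma$. The rest of $v$ is non-negative and harmonic on $\Omega'$, and so is at most $C$ on $\Gamma$ by Harnack's inequality. Thus $\delta\geq c\delta_L$ on $\Gamma$.

It follows from Lemma \ref{lemlinks}(b) that at most $C$ links meet $\Gamma$. Since all but finitely many links are unbounded, at most $C$ links $L'$ have $z_{L'}$ inside $\Gamma$. Finally, fix $y\in Y_r$. Among the isolated links with $|z_L|\leq r$ and $y_L=y$, take one for which $\delta_L$ is largest. Its circle $\Gamma$ encloses the points $z_{L'}$ of all of them, so there are at most $C$ such links.
\qed

\noindent\textit{Proof of Theorem \ref{thm3}.} We claim that every link satisfies $|z_L|\leq C\delta_L+C$. By Lemma \ref{lemcentre}, only links joining a zero $\zeta$ of type (a) to a tract over $b\neq0$ need be considered, since the other centres are bounded. Take the point of such a link at depth $m_\zeta\leq K$ in the cap of $\zeta$. Lemma \ref{lemdist} and (\ref{K2}), both with $z_0=z_L$, show that $|\zeta-z_L|\leq C\delta_L$. Therefore
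$$
\kappa|\zeta|\leq|f(\zeta)-b\zeta|\leq|b|\,|c_L-\zeta|+C\leq C\delta_L+C,
$$
and the claim follows. Because the $z_L$ have no finite limit point, there is $A$ such that $|z_L|\leq A\delta_L$ for all $L$. Now apply Lemma \ref{lemcount} with $Y=\{0\}$, followed by Lemma \ref{lemfinite}.
\qed

\section{Proof of Theorem \ref{thm1}: first part}\label{first}

Let $f$ satisfy the hypotheses of Theorem \ref{thm1}, with $k=2$. In view of Lemma \ref{lemfinite}, assume that there are infinitely many links; this will lead to a contradiction. Some cap is then a tract. In it fix the part $\gamma_0$ of a ray on which $u\geq1$, and choose $x_0\geq2$ so that $\gamma_0$ starts in $|z|<e^{x_0-2}$.

Let $\theta_D(x)$ be the angular measure of the intersection of a cap $D$ with $|z|=e^x$. The cap cannot contain this circle, so $\dist(z,\partial D)\leq|z|\theta_D(x)/2$ there. Writing $x=\log|z|$, we obtain from (\ref{K1}) that, along any ray,
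\begin{equation}\label{ray}
u\leq\theta_D(x)e^{W},\qquad|du|\geq e^{W}|dx|,\qquad|d\log u|\geq\frac{|dx|}{\theta_D(x)} .
\end{equation}

Fix a large $R_1$, and call a link \emph{small} if $|z_L|>\max\{R_1,2C_0\delta_L\}$. Such a link has $|z_L|/2\leq|c_L|\leq2|z_L|$. By Lemma \ref{lemcentre}, it joins a tract to the cap of a multiple zero $\zeta$ of $F$, and both $\log|z_L|$ and $\log|c_L|$ equal $\log|f(\zeta)|+O(1)$. The zeros which arise in this way will be called \emph{marked}.

For each marked $\zeta$ choose one such link, and let $\gamma_\zeta$ be its subarc in the cap of $\zeta$ on which $1\leq u\leq m_\zeta$. By Lemma \ref{lemdist} and (\ref{K2}), the values of $\log|z|$ at the ends of $\gamma_\zeta$ are
$$
\log|f(\zeta)|+O(1)\quad\hbox{and}\quad\log|\zeta|+O(1).
$$
Let $I_\zeta=[\alpha_\zeta,\beta_\zeta]$ be the interval between these two values. Then (iv) and (\ref{mult}) give
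\begin{equation}\label{hyp}
|I_\zeta|\to\infty\ \hbox{ as }\zeta\to\infty,\qquad\log m_\zeta\leq\beta_\zeta+C .
\end{equation}
Increasing $R_1$ excludes any given finite set of zeros, so assume that $\alpha_\zeta\geq x_0$ and $|I_\zeta|\geq8$ for all marked $\zeta$. Let $n(x)$ be the number of marked $\zeta$ with $\alpha_\zeta\leq x$.

Since $F$ has finite lower order, there is a sequence of $X\to\infty$ with
\begin{equation}\label{good}
\log T(e^{6X},F)\leq CX .
\end{equation}
From now on $X$ is a large member of this sequence. All constants are independent of $X$, and $o(\cdot)$ refers to $X\to\infty$.

\begin{lem}\label{lemint}
An interval $J\subseteq[0,5X]$ is contained in at most $CX/|J|$ of the $I_\zeta$. The number of $I_\zeta$ which meet $[x,x+1]$ is $o(X)$, uniformly for $0\leq x\leq9X/2$. In particular $n(9X/2)=o(X^2)$.
\end{lem}
\textit{Proof.} We have $0\leq\log u\leq CX$ on the part of $\gamma_\zeta$ in $|z|\leq e^{5X}$. If $|\zeta|\leq e^{6X}$ this follows from (\ref{mult}). Otherwise $u$, extended by $0$ outside the cap, is subharmonic on $B(0,e^{6X})$ and at most $\log^+1/|F|$, so it follows from Poisson's inequality and (\ref{good}).

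If $J$ lies in $q$ of the intervals, then summing (\ref{ray}) over the corresponding caps and using the Cauchy--Schwarz inequality gives
$$
\frac{q^2|J|}{2\pi}\leq\sum_D\int_J\frac{dx}{\theta_D(x)}\leq CqX .
$$
Next, fix any $K>0$. All but finitely many $I_\zeta$ have length at least $2K+1$. If one of these meets $[x,x+1]$ then it contains $[x-K,x]$ or $[x+1,x+1+K]$, and at most $CX/K$ do so.
\qed

Thus $n(x)$ is always finite. Apply Lemma \ref{lemcount}, with $Y$ consisting of $0$ and the centres of the small links. Each marked zero contributes at most one centre for each tract, and so
\begin{equation}\label{nlinks}
\#\{L:|z_L|\leq e^x\}\leq C+Cn(x+C)\qquad(x\geq0).
\end{equation}
In particular there are infinitely many marked zeros.

\section{The distribution of the zeros and poles of $f''$}\label{frequency}

The symbol $\sum'$ will denote a sum over marked $\zeta$ with $\alpha_\zeta\leq9X/2$, and $t^+=\max\{t,0\}$.

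\begin{lem}\label{lemmu}
For $0\leq x\leq3X+1$,
\begin{equation}\label{mubound}
\mu(x)\leq C+C{\sum}'\exp(-(\alpha_\zeta-x)^+)\leq CX^2 .
\end{equation}
Moreover, $\nu(3X)\leq CX^3$ and $\W(3X)\leq CX^3$.
\end{lem}
\textit{Proof.} Suppose that $|z_L|=e^{x+t}$ with $t\geq0$. By Lemma \ref{lemdist}, points of $V_L$ in $|z|\leq e^x$ have $\ell(z)\geq ce^{t/2}$, so their total mass is at most $Ce^{-t}$. Partial summation and (\ref{nlinks}) now give the required bound for the contribution of the links with $|z_L|\leq e^{4X}$.

The remaining links contribute only at points where $\log|F|\geq ce^{X/2}$. By the first fundamental theorem and (\ref{good}), $F$ takes each large value at most $e^{CX}$ times in $|z|\leq e^{3X+1}$. So (\ref{density}) bounds their contribution by $C\exp(CX-ce^{X/2})=o(1)$. The last assertions follow from (\ref{mubound}) and (\ref{jensen}), applied with $x=3X+1$ and $x=3X$.
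\qed

Let $\omega$ be the image under $z\mapsto\log|z|$ of the restriction of $\mu+\nu$ to $B(0,e^{3X})$, and put
$$
M(x)=e^{-X/2}+\int_\R e^{-|x-y|}\,d\omega(y).
$$
Apply the Poisson--Jensen formula to $\log1/\delta$ on $B(0,e^{3X})$. By (\ref{jensen}) and Lemma \ref{lemmu}, the Poisson integral and the regular parts of the Green potentials vary by $O(X^3e^{-X})$ on $|z|\leq e^{2X}$. Hence, for $|z|=e^y$ and $0\leq y\leq2X$,
\begin{equation}\label{PJ}
W(z)-\W(y)=\int_{|w|<e^{3X}}\log\frac{|z-w|}{\max\{|z|,|w|\}}\,d(\mu-\nu)(w)+O(e^{-X/2}).
\end{equation}
With $t=|\log|z/w||$, the integrand lies between $\log(1-e^{-t})$ and $e^{-t}$. It follows that, for $x_0\leq x\leq3X/2$,
\begin{equation}\label{osc}
\int_{x-2}^{x+2}\sup_{|z|=e^y}|W(z)-\W(y)|\,dy\leq CM(x),\qquad\sup_{|y-x|\leq2}|p(y)-p(x)|\leq CM(x).
\end{equation}

Let $N(x)$ be the number of marked $\zeta$ with $[x-2,x+2]\subseteq I_\zeta$. The term $1$ in the next estimate is what corresponds to the linear rate in (\ref{mult}).

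\begin{lem}\label{lemkey}
For $x_0\leq x\leq3X/2$,
$$
p(x)\geq1+cN(x)-CM(x).
$$
\end{lem}
\textit{Proof.} Write $p,N,M$ for the values at $x$. The proof has three steps.

\textit{Step 1: a weaker inequality.} The curve $\gamma_0$ and the $N$ relevant arcs $\gamma_\zeta$ lie in distinct caps. Each has a subarc in $x-2\leq\log|z|\leq x+2$ which joins the two boundary circles, and $u$ is monotone on it. Suppose that $u$ increases from the inner circle to the outer, as may be arranged for $\gamma_0$. Let $u_y$ be the depth when the subarc first reaches $|z|=e^y$. Use the second inequality of (\ref{ray}) on $[x-2,x-1]$, together with Jensen's inequality, and average the logarithm of the first over $[x+1,x+2]$. With (\ref{osc}) this gives
\begin{equation}\label{depth}
\log u_{x-1}\geq\W(x)-\tfrac32p-CM,\qquad\log u_{x+1}\leq\W(x)+\tfrac32p+CM+C .
\end{equation}
The third inequality of (\ref{ray}) then yields
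\begin{equation}\label{theta}
\int_{x-1}^{x+1}\frac{dy}{\theta_D(y)}\leq3p+CM+C .
\end{equation}
If $u$ increases in the opposite direction, the same argument applies with $-p$ in place of $p$. But (\ref{theta}) for $\gamma_0$ shows that $-p\leq CM+C$. Hence (\ref{theta}) holds for all $N+1$ caps, with a larger $C$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{crude}
p\geq N/3\pi-CM-C .
\end{equation}

\textit{Step 2: $p$ is close to an integer.} For almost every $y$, the circle $|z|=e^y$ misses $Z$ and is divided by the support of $\mu$ into finitely many arcs. On each of them $W=\log|zF'/(F-a)|$ for some $a\in\Sigma$. By the Cauchy--Riemann equations, $2\pi p(y)=2\pi\W'(y)$ is the sum of the increments of $\arg(zF'/(F-a))$ along these arcs. At a division point where $a$ changes to $b$, the argument jumps by at most $C|a-b|/\rho$ modulo $2\pi$. So $\dist(p(y),\Z)$ is at most the sum of $C|a-b|/\rho$ over the division points.

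Integrate over $x\leq y\leq x+1$. Since $|dy|\leq|dz|/|z|\leq C|dF|/\rho$, formula (\ref{density}) bounds the result by $C\omega([x,x+1])$. Using (\ref{osc}), we obtain
\begin{equation}\label{integer}
\dist(p,\Z)\leq CM .
\end{equation}

\textit{Step 3: a limiting argument.} If the lemma is false then there are $X_j$ and $x_j$ for which
\begin{equation}\label{false}
p<1+N/j-jM .
\end{equation}
By (\ref{crude}), $M\to0$ as $j\to\infty$, while $N$ and $p$ stay bounded. In particular $X_j\to\infty$, and $x_j\to\infty$ because $Z$ is non-empty. Passing to a subsequence, assume that $N$ is constant and $p\to q$. By (\ref{integer}), $q$ is an integer and $p\geq q-CM$ for large $j$. To contradict (\ref{false}) it is therefore enough to show that $q\geq N+1$.

Define
$$
U_j(z)=e^{-\W(x_j)}\log\frac{\rho(e^{x_j}z)}{\ee}.
$$
Since $M\to0$, each compact subset of $\C\setminus\{0\}$ misses $e^{-x_j}Z$ for large $j$. In (\ref{PJ}) use the upper bound for the integrand against $\mu$, and the lower bound against $\nu$. This gives
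$$
|z|\,|\nabla U_j(z)|\leq\exp\left(W(e^{x_j}z)-\W(x_j)\right)\leq(1+o(1))|z|^q
$$
locally uniformly on $\C\setminus\{0\}$. For large $j$, each fixed circle $|z|=r$ contains a zero of $U_j$, because $|z|=re^{x_j}$ meets the boundary of the tract containing $\gamma_0$. So a subsequence of the $U_j$ converges locally uniformly to a function $U$ which has a zero on every such circle.

The Riesz mass of $U_j$ on compact sets tends to $0$, because $M\to0$ and $\W\geq-C$. Thus $U$ is harmonic on $\C\setminus\{0\}$, with $|\nabla U|\leq|z|^{q-1}$. By Liouville's theorem $\partial U/\partial z$ is a constant multiple of $z^{q-1}$. Taking the zeros of $U$ into account, we find that $U=\re(\lambda z^q)$, where $\lambda=0$ if $q=0$.

By (\ref{rho}), together with (\ref{depth}) or its counterpart for the opposite direction, each of the $N+1$ caps supplies a point on $|z|=1$ at which $U_j\leq-c$. Following $\gamma_0$ further gives such a point on every circle $|z|=r>1$. Hence $\lambda\neq0$ and $q\geq1$, so that $\{U<0\}$ consists of $q$ sectors. We may assume that the $N+1$ points on $|z|=1$ converge. If two limits lay in one sector then, for large $j$, two distinct caps would be joined by a path on which $\rho<\ee$. This is impossible by (\ref{rho}), and so $q\geq N+1$.
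\qed

The next lemma controls the poles as well as the zeros. For $0<\eta\leq1/2$ put
$$
\chi_t(x)=\exp(-\eta(x-t)^+),\qquad n^*(t)=1+{\sum}'\chi_t(\alpha_\zeta).
$$

\begin{lem}\label{lemM}
The number $\eta$ may be fixed, independently of $X$, so that
$$
M(t)+\int_{x_0}^tM(x)\,dx\leq Cn^*(t)\qquad(x_0\leq t\leq X).
$$
\end{lem}
\textit{Proof.} Write $\omega^*=\int\chi_t\,d\omega=\mu^*+\nu^*$, separating the contributions of $\mu$ and $\nu$. Then
$$
\mu^*\leq\eta\int_t^\infty\chi_t(x)\mu(\min\{x,3X\})\,dx,
$$
and similarly for $\nu^*$. So (\ref{mubound}) gives $\mu^*\leq Cn^*(t)$. Since $\chi_t(x)\leq e^{|x-y|/2}\chi_t(y)$, we also have
$$
M(t)\leq1+\omega^*,\qquad\int_{x_0}^{3X/2}\chi_t(x)M(x)\,dx\leq1+4\omega^* .
$$
Lemma \ref{lemkey} shows that $\nu(x)\leq\mu(x)+CM(x)$ for $t\leq x\leq3X/2$. Using Lemma \ref{lemmu} for larger $x$, we obtain
$$
\nu^*\leq\mu^*+C\eta(1+4\omega^*)+CX^3e^{-\eta X/2},
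$$
with $C$ independent of $\eta$. Fix $\eta$ so that $4C\eta\leq1/2$. Then $\omega^*\leq4\mu^*+1$ for large $X$, and the lemma follows.
\qed

\section{Completion of the proof of Theorem \ref{thm1}}\label{completion}

Set
$$
\Lambda(t)=\int_{x_0}^{t-1}N(x)\,dx,\qquad\Theta(t)=\sideset{}{'}\sum_{\beta_\zeta>t}\chi_t(\alpha_\zeta).
$$
Let $\xi$ be a marked zero with $t=\beta_\xi\leq X$. Integrate the second inequality of (\ref{ray}) along $\gamma_\xi$, and apply Jensen's inequality, (\ref{osc}), and Lemmas \ref{lemkey} and \ref{lemM}. The result is
$$
\log m_\xi\geq\int_{t-1}^t\W(y)\,dy-CM(t)\geq t+c\Lambda(t)-Cn^*(t).
$$
But $\log m_\xi\leq t+C$ by (\ref{hyp}), and so
$$
\Lambda(t)\leq Cn^*(t)=C\left(1+\#\{\zeta:\beta_\zeta\leq t\}+\Theta(t)\right).
$$
On the other hand, $\Lambda(t)$ is at least the sum of $|I_\zeta|-4$ over all marked $\zeta$ with $\beta_\zeta\leq t$. There are infinitely many marked zeros and $|I_\zeta|\to\infty$, so the ratio of $\Lambda(t)$ to $1+\#\{\zeta:\beta_\zeta\leq t\}$ tends to infinity with $t$. This ratio does not involve $X$. Hence there is $t_0$, independent of $X$, such that
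\begin{equation}\label{last}
\Lambda(t)\leq C\Theta(t)\quad\hbox{whenever }t=\beta_\xi\in[t_0,X].
\end{equation}

Let $t$ be the largest $\beta_\xi$ not exceeding $X$. Then $t$ and $\Lambda(t)$ tend to infinity with $X$. Suppose that $t\leq X/3$. Every interval counted in $\Theta(t)$ has $\beta_\zeta>X$. By Lemma \ref{lemint}, at most $C$ of them have $\alpha_\zeta\leq X/2$, and the others contribute at most $X^2e^{-\eta X/6}$. Thus $\Theta(t)\leq C$, which contradicts (\ref{last}) when $X$ is large.

Therefore $t>X/3$. An interval counted in $\Theta(t)$ meets $[t+i,t+i+1]$, where $i$ is the integer part of $(\alpha_\zeta-t)^+$. So Lemma \ref{lemint} gives $\Theta(t)=o(X)$, and (\ref{last}) gives $\Lambda(X/3)=o(X)$. Each $I_\zeta$ with $\alpha_\zeta\leq X/4$ contributes at least $\min\{|I_\zeta|/2,X/12-3\}$ to $\Lambda(X/3)$. These intervals consequently have total length $o(X)$, and their number is also $o(X)$. It follows that
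$$
\int_{X/10}^{X/5}\Theta(x)\,dx\leq\sum_{\alpha_\zeta\leq X/4}\left(|I_\zeta|+\frac1\eta\right)+X^3e^{-\eta X/20}=o(X).
$$
Choose $x\in[X/10,X/5]$ with $\Theta(x)\leq1$, and let $t'$ be the largest $\beta_\xi$ not exceeding $x$. The sums $\Theta(t')$ and $\Theta(x)$ run over the same zeros, and $\chi_{t'}\leq\chi_x$. Hence $\Theta(t')\leq1$, and (\ref{last}) gives $\Lambda(t')\leq C$. Since $t'\to\infty$ with $X$, this is the required contradiction.
\qed

\section{Proof of Theorem \ref{thm2}}\label{example}

It is enough to treat $k=2$, since the general case follows by integration. If $H=Qe^{Az}$, with $Q$ a polynomial and $A\neq0$, let $JH$ be the unique primitive of $H$ of the same form. It is obtained by integrating from infinity along any half-line on which $\re(Az)\to-\infty$. Put $E(z)=(1-z)e^z$. For positive integers $n_i$ and $\mathbf z=(\zeta_1,\ldots,\zeta_j)$ with non-zero entries, define
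$$
H_j(z)=e^z\prod_{i=1}^jE(z/\zeta_i)^{n_i},\qquad F_j=1+JH_j,\qquad f_j=zF_j-J(zH_j),
$$
provided that $A=1+\sum n_i/\zeta_i\neq0$. Then $f_j'=F_j$ and $f_j''=H_j$. Call $\mathbf z$ a \emph{regular solution} if the analytic map $\Psi_j(\mathbf z)=(F_j(\zeta_1),\ldots,F_j(\zeta_j))$ vanishes at $\mathbf z$ with non-zero Jacobian. For $j=0$ this condition is empty.

\begin{lem}\label{lemstep}
Let $\mathbf z_0$ be a regular solution for $n_1,\ldots,n_j$, with associated function $f_j$. For all large $n$ there is a regular solution $(\mathbf z,\zeta)$ for $n_1,\ldots,n_j,n$, with $|f_{j+1}(\zeta)|<|\zeta|/(j+1)$. As $n\to\infty$, we have $\mathbf z\to\mathbf z_0$, the ratio $n/\zeta$ stays bounded, and $f_{j+1}\to f_j$ locally uniformly.
\end{lem}
\textit{Proof.} For $\mathbf z$ near $\mathbf z_0$ write $H_j=Qe^{Az}$, where $Q$ has degree $d$ and leading coefficient $q$. Let $h(\sigma)=\sigma-\log(1+\sigma)=\sigma^2/2+\ldots$, and choose $\sigma_0$ with
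$$
|\sigma_0|<1/(j+1),\qquad\re\sigma_0>0,\qquad\re h(\sigma_0)=0 .
$$
For $\sigma$ near $\sigma_0$ set $\zeta=n\sigma/A$, so that
$$
H_{j+1}(z)=H_j(z)E(z/\zeta)^n=Q(z)(1-z/\zeta)^n\exp(n(1+\sigma)z/\zeta).
$$
The limits below are taken as $n\to\infty$, and are uniform in $\mathbf z$ and $\sigma$. We have $E(z/\zeta)^n\to1$ locally uniformly, and $0<E(z/\zeta)\leq1$ on the half-line $z=-t\sigma/A$, $t\geq0$. By dominated convergence on this half-line, $F_{j+1}\to F_j$ and $f_{j+1}\to f_j$ locally uniformly.

Next,
$$
JH_{j+1}(\zeta)=\frac{\zeta e^{n(1+\sigma)}}{(n(1+\sigma))^{n+1}}\int_0^\infty Q\left(\zeta-\frac{\zeta t}{n(1+\sigma)}\right)t^ne^{-t}\,dt .
$$
Since $\int_0^\infty(t/n)^lt^ne^{-t}dt\sim n!$ for each fixed $l$, the integral is asymptotic to $n!\,q\,(\zeta\sigma/(1+\sigma))^d$. Stirling's formula, and the same calculation with $zQ$ in place of $Q$, now give
\begin{equation}\label{stirling}
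JH_{j+1}(\zeta)\sim K(\mathbf z,\sigma)n^{d+1/2}e^{nh(\sigma)},\qquad J(zH_{j+1})(\zeta)\sim\frac{\zeta\sigma}{1+\sigma}JH_{j+1}(\zeta),
\end{equation}
where $K$ is analytic, zero-free and independent of $n$.

Put $K_0=K(\mathbf z_0,\sigma_0)$. Because $h$ is open and $h(\sigma_0)$ is purely imaginary, there are $\sigma_n\to\sigma_0$ with $K_0n^{d+1/2}e^{nh(\sigma_n)}=-1$. Set $\sigma=\sigma_n+\tau/n$, and use $(\mathbf z,\tau)$ as local coordinates in place of $(\mathbf z,\zeta)$. Near $(\mathbf z_0,0)$, the map $\Psi_{j+1}$ converges uniformly to
$$
\left(\Psi_j(\mathbf z),\ 1-K_0^{-1}K(\mathbf z,\sigma_0)e^{h'(\sigma_0)\tau}\right).
$$
This limit vanishes at $(\mathbf z_0,0)$, where its Jacobian matrix is block triangular and non-singular. Hence for large $n$ there are regular solutions with $(\mathbf z,\tau)\to(\mathbf z_0,0)$. At these $JH_{j+1}(\zeta)=-1$, and so (\ref{stirling}) gives $f_{j+1}(\zeta)/\zeta\to\sigma_0/(1+\sigma_0)$. Finally, $n/\zeta=A/\sigma$ is bounded.
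\qed

Apply Lemma \ref{lemstep} repeatedly, starting from $j=0$. At stage $i$, the ratio $n_i/\zeta_i$ stays bounded as $n_i\to\infty$. So for large $n_i$ the new point $\zeta_i$ lies in the interior of a closed disc $\Delta_i$, disjoint from the earlier discs, on which
$$
|\zeta|\geq2^i,\qquad n_i+1\leq|\zeta|\min\{\Phi(|\zeta|),\log|\zeta|\}.
$$
At each later stage $j$, take $n_j$ so large that each earlier $\zeta_i$ moves by less than $2^{-j}$, stays in the interior of $\Delta_i$, and still satisfies $|f_j(\zeta_i)|<|\zeta_i|/i$. Require also that $|f_j-f_{j-1}|<2^{-j}$ on $B(0,j)$.

The $f_j$ then converge to an entire function $f$, and each $\zeta_i$ converges to a point of $\Delta_i$, again denoted by $\zeta_i$. For each $t>1$ the series $\sum n_i|\zeta_i|^{-t}$ converges uniformly with respect to $\zeta_i\in\Delta_i$. Therefore
$$
f''(z)=e^z\prod_{i=1}^\infty E(z/\zeta_i)^{n_i},\qquad f'(\zeta_i)=0,\qquad|f(\zeta_i)|\leq|\zeta_i|/i,
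$$
and $f$ has order at most $1$. Moreover $m_{\zeta_i}=n_i+1\leq|\zeta_i|\Phi(|\zeta_i|)$. By Theorem \ref{thm1} the ratio $n_i/|\zeta_i|$ is unbounded, so the order is exactly $1$.
\qed

\noindent\textit{Remark.} The proof of Theorem \ref{thm1} uses (iv) to make the intervals $I_\zeta$ long. The weaker condition $|f(\zeta)-b\zeta|\geq\kappa|\zeta|$ does not do this, and the best possible bound for $m_\zeta$ in alternative (a) of Theorem \ref{thm3} is not determined here.

\end{document}
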